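\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vphi}{\varphi}
\newcommand{\ve}{\varepsilon}

\title[Analyticity radius via the maximum principle]
{On the analyticity radius for the damped-driven 2D Navier--Stokes
equations: a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}{\normalfont\fontsize{8}{10}\selectfont
{\bfseries Abstract.} We give a short real-variable proof of the lower
bound of Ilyin and Titi for the space analyticity radius on the global
attractor of the periodic damped-driven 2D Navier--Stokes system. It
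consists of one gradient estimate, obtained from the maximum principle,
and an induction on the order of the derivative. The constant is
explicit and does not depend on the aspect ratio of the torus.
\medskip

\textbf{Key words:} Navier--Stokes equations, damping, radius of
analyticity, maximum principle, modulus of continuity.
\medskip

\textbf{AMS subject classification:} 35Q30, 35B41, 35B50, 35B65.
\par}
\end{quote}

\section{Introduction}\label{S:Intro}

Foias and Temam \cite{FT} used Gevrey norms to bound from below the space
analyticity radius $l_a$ of periodic solutions of the Navier--Stokes
equations. The Fourier coefficients decay exponentially at wave numbers
beyond $1/l_a$, so such a bound limits the small scales of the flow. On
the two-dimensional attractor their method gives a radius of order
$G^{-2}$, up to a logarithm, where $G$ is the Grashof number. Kukavica
\cite{Kuk} improved the power to $G^{-1/2}$ by estimating the complexified
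vorticity in $L_p$, developing the method of \cite{GK}.

We are concerned with the system with linear friction
\begin{equation}\label{DNS}
\partial_tu+(u\cdot\nabla)u+\nabla p+\mu u=\nu\Delta u+f,
\qquad \Div u=0,
\end{equation}
on the torus $\Omega=[0,L/\gamma]\times[0,L]$, $0<\gamma\le1$, where
$\mu,\nu>0$ and $f=f(x)$. Its global attractor $\mathcal A$ has fractal
dimension at most a constant multiple of
\begin{equation}\label{D}
D=\frac{\|\rot f\|_\infty|\Omega|}{\mu\nu}\,,
\end{equation}
and this bound is sharp \cite{IMT}, \cite{IT-long}. The corresponding
length $(|\Omega|/D)^{1/2}$ is also, up to a constant, the mesh of a
lattice of determining nodes \cite{IT-nodes}. Ilyin and Titi
\cite[Theorem 3.1]{IT} proved that analyticity reaches the same length up
to a logarithm: if $f$ is analytic and $\nu$ is small, then on $\mathcal A$
\begin{equation}\label{la}
l_a\ge\frac{|\Omega|^{1/2}}{CD^{1/2}(1+\log D)^{1/2}}\,.
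\end{equation}

Their proof, the only one known to us, follows \cite{Kuk}. A sequence of
linear approximating problems is continued to complex $x$, and an
$L_{2p}$ functional is estimated along complex rays. This uses a
three-dimensional Gagliardo--Nirenberg inequality, the growth in $p$ of the
Calder\'on--Zygmund constants, and a Gronwall lemma for sequences. One then
passes to the limit and takes $p\sim\log D$. The more elementary Wiener
algebra method of \cite{BJMT} bounds the radius in terms of the size of the
velocity, and recovers the estimate of \cite{Kuk} on a part of the
attractor. Bounds in terms of the maximum of the vorticity, for unforced
flows in $\R^3$, are derived in \cite{BFG}, again by a complexified
iteration.

In this paper we prove \eqref{la}, with $C=6$ for every $\gamma$, without
these tools. We work with the solution itself, for real $x$, and only in
the maximum norm. The proof rests on a gradient estimate in which the drift
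enters through its increments and not through its size. Applied to the
stream function, it shows that the Reynolds number formed with the velocity
increments is at most $4$ at the scale in \eqref{la}. Applied to the
derivatives of the vorticity, it shows that the solution is analytic at
that scale.

The ingredients have a long history. The gradient estimate is proved by the
two-point maximum principle of Kruzhkov \cite{Kru} and Ishii and Lions
\cite{IL}. A close version with a drift is due to Andrews and Clutterbuck
\cite[Theorem 2.1]{AC}; see also \cite{LB}, and see \cite{KNV} for the use
of moduli of continuity in fluid equations. The log-Lipschitz bound for the
velocity is classical \cite{Yud}, and it is known that such bounds follow
from the maximum principle \cite{Br}, \cite[\S3.4]{GT}. Induction on
derivatives is an old route to analyticity; for the Navier--Stokes
equations see \cite{Kah}, \cite{WGX}. Defining the dissipative scale by a
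local Reynolds number of order one is customary in turbulence theory
\cite{PV}. Our contribution is to combine these ideas into a proof of
\eqref{la}.

Section~\ref{S:Grad} contains the gradient estimate. In
Section~\ref{S:Bounds} we deduce \eqref{la} from it, together with a bound
valid for all $\nu>0$.

\section{A gradient estimate}\label{S:Grad}

All functions below are defined for $(x,t)\in\R^2\times\R$ and are
$\Omega$-periodic in $x$. With $|\cdot|$ the Euclidean length, we write
$$
\|g\|=\sup_{x,t}|g(x,t)|,\qquad
[g]_\rho=\sup_{|x-y|\le\rho,\ t}|g(x,t)-g(y,t)|\le2\|g\|.
$$

\begin{lemma}\label{L:grad}
Let $\mu\ge0$, let $v$ and $h$ be bounded, and let $g$ be a bounded smooth
scalar solution of
\begin{equation}\label{AD}
\partial_tg+v\cdot\nabla g-\Delta g+\mu g=h
\qquad\text{in }\R^2\times\R.
\end{equation}
If $\rho>0$ and $\rho[v]_\rho<8$, then
\begin{equation}\label{grad}
\Bigl(1-\frac{\rho[v]_\rho}8\Bigr)\|\nabla g\|
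\le\frac{[g]_\rho}\rho+\frac\rho4\|h\|.
\end{equation}
\end{lemma}

\begin{proof}
Take any $A$ such that
$(1-\rho[v]_\rho/8)A>[g]_\rho/\rho+\rho\|h\|/4$. We have to show that
$\|\nabla g\|\le A$. Put
$$
\vphi(s)=As-Bs^2,\qquad B=\frac{A\rho-[g]_\rho}{\rho^2}\,.
$$
Then $\vphi(\rho)=[g]_\rho$. Since $0<B\le A/\rho$, we have $\vphi\ge0$ and
$|\vphi'|\le A$ on $[0,\rho]$. The condition on $A$ says exactly that for
some $\ve>0$
\begin{equation}\label{B}
8B-A[v]_\rho-\ve>2\|h\|.
\end{equation}
It suffices to prove that $g(x,T)-g(y,T)\le\vphi(|x-y|)$ for all $T$ and all
$|x-y|\le\rho$.

Suppose that this fails for some $T$. Then the function
$$
\Psi(x,y,t)=g(x,t)-g(y,t)-\vphi(|x-y|)-\ve(T-t)
$$
has a positive supremum over $|x-y|\le\rho$, $t\le T$. The supremum is
attained, since $g$ is periodic and bounded. At a maximum point we have
$0<|x-y|<\rho$, because $\Psi\le0$ when $|x-y|$ equals $0$ or $\rho$. Let
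$\xi=(x-y)/|x-y|$. The relations $\Psi>0$, $\partial_t\Psi\ge0$ and
$\nabla_x\Psi=\nabla_y\Psi=0$ give, with $t$ omitted,
$$
g(x)>g(y),\qquad \partial_tg(x)-\partial_tg(y)\ge-\ve,\qquad
\nabla g(x)=\nabla g(y)=\vphi'\xi.
$$
The second derivatives of $\Psi$ at $s=0$ along the lines $(x+s\xi,y-s\xi)$
and $(x+s\xi^\perp,y+s\xi^\perp)$ are nonpositive. Adding them, we get
$$
\Delta g(x)-\Delta g(y)\le4\vphi''=-8B.
$$
Now subtract \eqref{AD} at $y$ from \eqref{AD} at $x$:
$$
2\|h\|\ge h(x)-h(y)\ge-\ve+\vphi'\,\xi\cdot(v(x)-v(y))+8B
\ge8B-A[v]_\rho-\ve.
$$
This contradicts \eqref{B}.
\end{proof}

Taking $v=0$, $\mu=0$ and $g$ independent of $t$, we see that every smooth
periodic function satisfies
\begin{equation}\label{ell}
\|\nabla g\|\le\frac{[g]_\rho}\rho+\frac\rho4\|\Delta g\|,\qquad\rho>0.
\end{equation}
For a function depending on $t$ we apply this at each fixed time.

\section{Bounds for the analyticity radius}\label{S:Bounds}

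As in \cite{IT}, the fields $u$ and $f$ are solenoidal and have zero mean,
and $F=\rot f\not\equiv0$ has a bounded holomorphic extension to a strip:
\begin{equation}\label{MF}
|F(x+iy)|\le M_F\qquad\text{for }x,y\in\R^2,\ |y|<\delta_F.
\end{equation}
The radius $l_a$ is the supremum of those $l$ for which every element of
$\mathcal A$ extends holomorphically to the strip $|y|<l$.

From the general theory we need only the following qualitative fact. For
smooth $f$, the attractor consists of trajectories defined for all
$t\in\R$, and it is bounded in every Sobolev space $H^m$. (See
\cite[Chapters III and IV]{T}; the friction only adds a dissipative term to
each energy inequality.) Thus a trajectory $u$ on $\mathcal A$ is smooth on
$\R^2\times\R$, and each of its derivatives is bounded. The sizes of these
bounds play no role.

We fix such a trajectory. Let $\omega=\rot u$, and let $\psi$ be the
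periodic stream function, so that $u=\nabla^\perp\psi$ and
$\Delta\psi=\omega$, where $\nabla^\perp=(-\partial_2,\partial_1)$. Then
\begin{equation}\label{VE}
\partial_t\omega+u\cdot\nabla\omega-\nu\Delta\omega+\mu\omega=F,
\qquad \Delta u=\nabla^\perp\omega.
\end{equation}

The first lemma contains two known bounds, for which see \cite{IT-nodes}
and \cite{Yud}. We prove both. Here and below $\log^+=\max(\log,0)$.

\begin{lemma}\label{L:incr}
Let $M=\|F\|/\mu$. Then $\|\omega\|\le M$ and
\begin{equation}\label{logLip}
[u]_\rho\le M\rho\,\bigl(4+\log_2^+(L/\rho)\bigr),\qquad\rho>0.
\end{equation}
\end{lemma}

\begin{proof}
By the comparison principle for \eqref{VE},
$\pm\omega(x,t)\le M+\|\omega\|e^{-\mu(t-s)}$ for $t\ge s$. Letting
$s\to-\infty$ gives $\|\omega\|\le M$.

We first prove \eqref{logLip} for $\rho\ge L$. Write
$\psi=\bar\psi+\tilde\psi$, where $\bar\psi(x_1,t)$ is the average of $\psi$
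in $x_2$. Then $\|\partial_1^2\bar\psi\|\le M$ and
$\|\Delta\tilde\psi\|\le2M$. Since $\tilde\psi$ has zero mean on each circle
$x_1=\mathrm{const}$, whose length is $L$, we have
$\|\tilde\psi\|\le(L/4)\|\nabla\tilde\psi\|$. So \eqref{ell} at scale $L$
gives
$$
\|\nabla\tilde\psi\|\le\tfrac12\|\nabla\tilde\psi\|+\tfrac12ML,
\qquad\text{that is,}\qquad \|\nabla\tilde\psi\|\le ML.
$$
Hence $[u]_\rho\le M\rho+2ML\le3M\rho$ for $\rho\ge L$.

Next let $\rho>0$, $|z|\le\rho$, and
$$
g(x)=\psi(x+z)-\psi(x)=\int_0^1z\cdot\nabla\psi(x+sz)\,ds.
$$
Then $|\nabla g(x)|=|u(x+z)-u(x)|$, $[g]_{2\rho}\le\rho[u]_{2\rho}$ and
$\|\Delta g\|\le2M$. Therefore \eqref{ell} at scale $2\rho$ gives
$$
\frac{[u]_\rho}\rho\le\frac{[u]_{2\rho}}{2\rho}+M.
$$
At most $1+\log_2^+(L/\rho)$ doublings take $\rho$ to a scale at least $L$,
and \eqref{logLip} follows.
\end{proof}

The second lemma turns a bound on the local Reynolds number $r[u]_r/\nu$
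into bounds on all derivatives.

\begin{lemma}\label{L:der}
Suppose that $r>0$ satisfies
\begin{equation}\label{r}
r^2\|\omega\|\le\nu,\qquad r[u]_r\le4\nu,\qquad
r\le\delta_F,\qquad r^4M_F\le\nu^2.
\end{equation}
Then for every unit vector $\xi\in\R^2$ and every $n\ge1$
\begin{equation}\label{der}
\|(\xi\cdot\nabla)^nu\|\le\frac\nu r\,n!\,\Bigl(\frac6r\Bigr)^n.
\end{equation}
\end{lemma}

\begin{proof}
We measure length in units of $r$ and time in units of $r^2/\nu$. Then $u$,
$\omega$, $F$ and $\mu$ are measured in units of $\nu/r$, $\nu/r^2$,
$\nu^2/r^4$ and $\nu/r^2$, respectively, and we may assume that $r=\nu=1$.
Write $\partial=\xi\cdot\nabla$. By \eqref{r} and Cauchy's inequality for
the function $\zeta\mapsto F(x+\zeta\xi)$ in the unit disc,
$$
\|\omega\|\le1,\qquad[u]_1\le4,\qquad\|\partial^nF\|\le n!\quad(n\ge0).
$$
We show by induction that the numbers
$$
a_n=\frac{\|\nabla\partial^{n-1}\omega\|}{n!}\,,\qquad
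b_n=\frac{\|\partial^nu\|}{n!}\,,\qquad n\ge1,
$$
do not exceed $6^n$.

For $n\ge0$ the function $g=\partial^n\omega$ solves \eqref{AD} with $v=u$
and
$$
h=h_n=\partial^nF-\sum_{k=1}^n\binom nk
\partial^ku\cdot\nabla\partial^{n-k}\omega.
$$
We use Lemma~\ref{L:grad} with $\rho=1/(n+1)$. Since $\rho[u]_\rho\le4$,
it gives
\begin{equation}\label{step-a}
\|\nabla\partial^n\omega\|\le4(n+1)\|\partial^n\omega\|
+\frac{\|h_n\|}{2(n+1)}\,.
\end{equation}
We also use \eqref{ell}, with $\rho=1$, for the component of $\partial^nu$
in an arbitrary direction. Since $\Delta u=\nabla^\perp\omega$, it gives
\begin{equation}\label{step-b}
\|\partial^{n+1}u\|\le[\partial^nu]_1+\tfrac14\|\nabla\partial^n\omega\|.
\end{equation}

For $n=0$ these two inequalities yield $a_1\le4+\frac12<6$ and
$b_1\le4+\frac14a_1<6$. Let $n\ge1$, and suppose that $a_k,b_k\le6^k$ for
$1\le k\le n$. Then $\|\partial^n\omega\|\le n!\,a_n$ and
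$$
\frac{\|h_n\|}{n!}\le1+\sum_{k=1}^n(n+1-k)\,b_k\,a_{n+1-k}
\le1+\frac{n(n+1)}2\,6^{n+1}.
$$
Dividing \eqref{step-a} and \eqref{step-b} by $(n+1)!$, we obtain
$$
\begin{aligned}
a_{n+1}&\le4\cdot6^n+\tfrac18+\tfrac14\,6^{n+1}\le6^{n+1},\\
b_{n+1}&\le\tfrac2{n+1}\,b_n+\tfrac14\,a_{n+1}
\le6^n+\tfrac14\,6^{n+1}\le6^{n+1}.
\end{aligned}
$$
In the original units the bound $b_n\le6^n$ is \eqref{der}.
\end{proof}

It remains to choose $r$.

\begin{theorem}\label{T:main}
Let $F=\rot f$ satisfy \eqref{MF}, let $D$ be given by \eqref{D}, and put
$$
\ell=\frac{|\Omega|^{1/2}}{D^{1/2}(1+\log^+D)^{1/2}}\,.
$$
For all $\mu,\nu>0$ and $0<\gamma\le1$ the solutions of \eqref{DNS} on the
global attractor are analytic in $x$, and
\begin{equation}\label{all-nu}
l_a\ge\frac16\min\bigl(\ell,\ \delta_F,\ \nu^{1/2}M_F^{-1/4}\bigr).
\end{equation}
In particular,
\begin{equation}\label{main}
l_a\ge\frac{|\Omega|^{1/2}}{6\,D^{1/2}(1+\log D)^{1/2}}
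\end{equation}
whenever
\begin{equation}\label{range}
D\ge1,\qquad\ell\le\delta_F,\qquad
(1+\log D)^2\ge\mu^2M_F/\|F\|^2.
\end{equation}
For fixed $f$, $\mu$ and $\Omega$ these conditions hold for all
sufficiently small $\nu$.
\end{theorem}

\begin{proof}
Let $\Lambda=1+\log^+D$. Since $D=M|\Omega|/\nu$, we have
$M\ell^2=\nu/\Lambda$. Also $L/\ell\le(D\Lambda)^{1/2}\le\max(D,1)$. Thus
Lemma~\ref{L:incr} gives
$$
\ell^2\|\omega\|\le\nu,\qquad
\ell\,[u]_\ell\le\frac\nu\Lambda\,(4+\log_2^+D)\le4\nu.
$$
The left-hand sides do not increase when $\ell$ is decreased, so the minimum
$r$ in \eqref{all-nu} satisfies \eqref{r}.

Write $u=\sum_{k\ne0}\hat u_k(t)e^{ik\cdot x}$, where $k$ runs over the dual
lattice of $\Omega$. By \eqref{der} with $\xi=k/|k|$,
$$
|k|^n|\hat u_k(t)|\le\frac\nu r\,n!\,(6/r)^n,\qquad n\ge1.
$$
For $0<l<r/6$ we multiply by $l^n/n!$ and sum over $n$:
$$
\bigl(e^{l|k|}-1\bigr)|\hat u_k(t)|\le\frac\nu r\cdot\frac{6l}{r-6l}\,.
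$$
Hence the Fourier series converges locally uniformly in the strip
$|y|<r/6$, and its sum is holomorphic there. This proves \eqref{all-nu}.

Finally, the last condition in \eqref{range} is the inequality
$\ell^4M_F\le\nu^2$, so \eqref{range} implies $r=\ell$. As $\nu\to0$ we have
$D\to\infty$ and $\ell\to0$, and so \eqref{range} holds.
\end{proof}

\begin{remark}
The theorem covers the whole range of parameters treated in \cite{IT}.
There $\nu$ is taken so small that the radius in \eqref{la} is at most
$\delta_F$ and
$$
C(1+\log D)\ge K^2\mu^2/\|F\|,\qquad K=M_F/\|F\|\ge1.
$$
This gives $C\Lambda^2\ge\mu^2M_F/\|F\|^2$, that is,
$\nu^{1/2}M_F^{-1/4}\ge C^{-1/4}\ell$. So \eqref{all-nu} implies \eqref{la}
with an absolute constant.

If the constant may depend on $f$, $\mu$ and $\Omega$, then \eqref{la} holds
for all $\nu$ with $D\ge1$. Indeed, in that case $\ell\le|\Omega|^{1/2}$ and
$\ell\le(\nu/M)^{1/2}$, and \eqref{all-nu} gives
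$$
l_a\ge\frac\ell6\,
\min\bigl(1,\ \delta_F|\Omega|^{-1/2},\ M^{1/2}M_F^{-1/4}\bigr).
$$
\end{remark}

\section{Concluding remarks}\label{S:Conclusion}

The proof separates the roles of the friction and of the logarithm. The
positivity of $\mu$ is used only to bound the vorticity, and
Lemma~\ref{L:der} holds equally for $\mu=0$. The logarithm enters only in
\eqref{logLip}, where it counts the dyadic scales between $\ell$ and $L$.
For trajectories satisfying $[u]_\rho\le CM\rho$, with $C$ independent of
$\nu$, the same argument gives a radius of order $(|\Omega|/D)^{1/2}$ under
the corresponding conditions \eqref{r} on the force. We do not know whether
the logarithm can be removed on the whole attractor.

\end{document}
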